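\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CT}{\mathbb{CT}}
\newcommand{\DT}{\mathbb{DT}}
\newcommand{\PP}{\mathtt{P}}
\newcommand{\LR}{\mathtt{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\Avg}{\mathrm{Avg}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PRTLS}{PRTL$^*$}
\newcommand{\SPRTL}{SPRTL}

\begin{document}

\title{Verifying Cognitive Trust in the Long Run:\\
Finite Memory and Elementary Model Checking for Nested Probabilistic Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Verifying Cognitive Trust in the Long Run}
\institute{}
\maketitle

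\begin{abstract}
We study finite stochastic multiagent systems whose agents observe the state partially, have perfect recall, and hold probabilistic beliefs about one another. The logic \PRTLS\ of Huang, Kwiatkowska and Olejnik expresses cognitive trust in such systems. Its model checking problem is undecidable, and its known decidable fragments either bound the time horizon, or forbid nested beliefs and restrict the system. We prove that every nested degree of belief or trust can be tracked by a finite automaton, with arbitrarily small expected error at all times. Neither ergodicity nor filter stability is assumed. We then replace the until operator by a steady-state operator, which may be nested freely with belief and trust. Model checking this logic up to any given tolerance in its thresholds is decidable in 3-EXPSPACE, whatever the number of agents and the nesting depth, and the exact answer is obtained for almost all thresholds. Removing the tolerance, or restoring until, makes the problem undecidable.
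\end{abstract}

\section{Introduction}

A person who works with an autonomous system over a long period keeps revising her trust in it, and a well-designed system keeps revising its estimate of that trust. Many of the designer's questions concern the long run. How much of the time does the user trust the system more than she should? How much of the time is the system aware of this? Such questions are quantitative, they range over unbounded time, and they involve beliefs about beliefs.

Huang, Kwiatkowska and Olejnik~\cite{HKO} gave a formal basis for this kind of reasoning. Their logic \PRTLS\ defines the competence and disposition trust of~\cite{FC} through the Bayesian beliefs of agents with perfect recall. They proved that model checking is undecidable and identified three decidable fragments. One has a bounded horizon. The other two allow beliefs of one agent only, without nesting, and place conditions on the system. The obstacle is that a belief depends on the whole history and has no evident finite representation. They ask for an approximate representation, and suggest order effects and memory decay as ways to obtain one.

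The aim of this paper is to supply that representation and to use it for verification. We show that, up to a small expected error, a nested degree of trust is determined by three things: the \emph{first} observations, the \emph{most recent} observations, and a reachability relation in a fixed finite graph, which summarises everything in between. The first two correspond to the primacy and recency effects of~\cite{HE}. The third cannot be omitted, so discarding old memory does not in general approximate perfect recall.

Removing belief operators one at a time, each by a product with an automaton, would cost one exponential per level of nesting. We treat all levels together. We replace the hierarchy of beliefs by a random tree of sampled histories, whose size does not depend on the elapsed time, and we analyse how that tree forgets its past. The resulting bounds have a fixed number of exponentials.

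Our contributions are the following.
\begin{itemize}
\item Nested degrees of belief and trust have computable finite-memory approximations that are uniform in time (Theorem~\ref{thm:memory}). The Markov chain and the observation functions are arbitrary.
\item Their long-run averages exist and are approached within an explicit horizon (Theorem~\ref{thm:horizon}).
\item For the logic \SPRTL, which nests steady-state, belief, trust and cognitive operators, model checking with tolerance is in 3-EXPSPACE (Theorem~\ref{thm:mc}). An exact procedure halts for almost all thresholds (Corollary~\ref{cor:generic}).
\item Both the tolerance and the removal of until are necessary (Theorem~\ref{thm:undec}).
\end{itemize}

Section~\ref{sec:related} discusses related work. Sections~\ref{sec:model} and~\ref{sec:logic} define the systems and the logic. Section~\ref{sec:memory} presents the finite representation, Section~\ref{sec:mc} the results on model checking, and Section~\ref{sec:concl} concludes. The main text gives proof ideas, and the appendices give full proofs.

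\section{Related Work}\label{sec:related}

For non-probabilistic knowledge with synchronous perfect recall, model checking is decidable~\cite{MS} but non-elementary: the number of exponentials grows with the alternation of knowledge operators~\cite{BMM}. For probabilistic knowledge, bounded horizons are handled in~\cite{HLM}, and unbounded temporal operators cause undecidability already for one agent~\cite{MP,HKO}. Decidability outside a small set of thresholds was shown in~\cite{BRS} for a logic of Markov chains without beliefs. Our notion of tolerance follows the $\delta$-decision problems of~\cite{GAC}, and the steady-state operator is the standard one~\cite{BHHK}.

The long-run belief of a \emph{single} observer has been studied since Blackwell~\cite{Bla}. It need not forget its initial value~\cite{Kai}, and the irreducible systems in which it does are characterised in~\cite{KR,CvH}. Kochman and Reeds~\cite{KR} prove an equicontinuity property for all systems, by representing a long stretch of observations by one random matrix drawn under a reference prior. Lemma~\ref{lem:sample} extends this idea to nested beliefs. Finite-window approximations of beliefs, for example~\cite{JK}, assume filter stability. Without that assumption, a window suffices for predicting the next \emph{observation}~\cite{SKLV}, but not for tracking the hidden state. Finite-memory strategies are nearly optimal in long-run average POMDPs~\cite{CSZ}, although the optimal value cannot be approximated algorithmically~\cite{MHC}.

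Several ingredients of our proof have earlier sources. Nested sampling of beliefs underlies the interactive particle filter~\cite{DG}, whose error bounds concern singly nested beliefs. Lemma~\ref{lem:info} combines an information budget, as in~\cite{SKLV}, with the linear algebra of equivalence testing~\cite{Tze}. It is a quantitative relative of the approximation result in~\cite{CK}. Comparing an observer with one who knows the remote past is a device of Kunita~\cite{Kun}. Bradley~\cite{Bra} used product lower bounds, like that in Lemma~\ref{lem:glue}, to derive mixing of non-Markovian sequences.

To our knowledge, neither time-uniform finite-memory approximation nor computability of long-run averages was known for nested probabilistic beliefs in unrestricted finite Markov chains.

\section{Stochastic Multiagent Systems and Beliefs}\label{sec:model}

We use the autonomous stochastic multiagent systems of~\cite{HKO}. As in the verification problem studied there, cognitive states determine actions, so the temporal dynamics is a Markov chain. We list only the components that the semantics needs.

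\begin{definition}
A \emph{system} $\cM$ consists of:
\begin{itemize}
\item a finite set of agents, and a set $S$ of $n\ge2$ states labelled with atomic propositions;
\item an initial distribution $\mu_0$ and a stochastic matrix $T$ on $S$;
\item an observation function $\obs_A$ on $S$ for each agent $A$;
\item for each \emph{cognitive type} $\theta$, which is $B.g$ or $B.i$ for an agent $B$, a relation $\to_\theta$ on $S$ giving $B$'s \emph{legal} changes of goals or intention;
\item for each agent $A$ and cognitive type $\theta$, a matrix $T^A_\theta\in[0,1]^{S\times S}$.
\end{itemize}
All numbers are rational and written in binary.
\end{definition}

The entry $T^A_\theta(s,s')$ is $A$'s \emph{preference}, the subjective probability that $A$ gives to a change made by another agent. It is $1$ for $A$'s own legal changes. Different agents may have different preferences. We take preferences to depend on the state only, so we omit the preference update step of~\cite{HKO}.

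\paragraph{\bf Positive Preference Assumption}
We assume that $T^A_\theta(s,s')>0$ if and only if $s\to_\theta s'$. This ensures that beliefs are defined after every legal change. It places no condition on $\mu_0$, $T$ or the observations.

\paragraph{\bf Histories}
Let $\tm$ denote the type of temporal transitions. A \emph{segment} is a sequence $s_0\theta_1s_1\dots\theta_ts_t$ in which $T(s_{i-1},s_i)>0$ when $\theta_i=\tm$, and $s_{i-1}\to_{\theta_i}s_i$ otherwise. Its \emph{schedule} is $\theta_1\dots\theta_t$. Segments are concatenated along a shared end state. A \emph{history} is a segment that starts at time $0$ in a state with $\mu_0(s_0)>0$.

The weight $w_A$ of a segment is the product of the entries of $T$ and $T^A_\theta$ along it. The weight of a history has the further factor $\mu_0(s_0)$. We write $\rho\sim_A\rho'$ if $\rho$ and $\rho'$ have the same schedule and the same sequence of $A$-observations.

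\begin{definition}
For a function $f$ on histories, $A$'s \emph{belief-weighted expectation} of $f$ is
\[
\B_Af(\rho)=\frac{\sum_{\rho'\sim_A\rho}w_A(\rho')f(\rho')}{\sum_{\rho'\sim_A\rho}w_A(\rho')}.
\]
\end{definition}

The \emph{run} of $\cM$ is the Markov chain $X_0,X_1,\dots$ given by $\mu_0$ and $T$. We write $X_I$ for its restriction to an integer interval $I$, and regard $X_{[0,t]}$ as a history with temporal steps only.

\begin{example}\label{ex:cups}
A coin lies under cup $1$ or cup $2$, with equal probability, and cup $3$ is empty. At each step Bob applies a uniformly random permutation to the three cups. The state records the position of the coin and the last permutation, and Alice observes the latter. Her belief is always uniform on two of the three positions. At every time $t\ge1$, each such pair occurs with probability $1/3$. \hfill$\Box$
\end{example}

\section{Reasoning about Trust in the Long Run}\label{sec:logic}

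\subsection{Steady-State Probabilistic Rational Temporal Logic}

\begin{definition}
The logic \SPRTL\ has the syntax
\begin{align*}
\phi::={}&p\mid\neg\phi\mid\phi\lor\phi\mid\forall\psi\mid\PP^{\bowtie q}\psi\mid\LR^{\bowtie q}\phi\mid\mathbb G_B\phi\mid\mathbb I_B\phi\mid\mathbb C_B\phi\\
&\mid\B_A^{\bowtie q}\psi\mid\CT_{A,B}^{\bowtie q}\psi\mid\DT_{A,B}^{\bowtie q}\psi\\
\psi::={}&\phi\mid\neg\psi\mid\psi\lor\psi\mid\bigcirc\psi
\end{align*}
where $p$ is an atomic proposition, $q$ is rational and ${\bowtie}\in\{\ge,>\}$. Each occurrence of $\mathbb G$, $\mathbb I$ or $\DT$ also carries, as subformulas, a \emph{guard} $\gamma_s$ for every $s\in S$.
\end{definition}

A legal change to $s$ is \emph{possible} at a history $\rho$ if the state formula $\gamma_s$ holds at $\rho$. This is the guarding mechanism of~\cite{HKO} written into the formula, which can be done whenever guards do not refer to each other circularly. Upper bounds are abbreviations: for example, $\CT^{\le q}_{A,B}\psi$ stands for $\CT^{\ge1-q}_{A,B}\neg\psi$.

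As in~\cite{HKO}, a path formula is evaluated on a purely temporal continuation of the current history, and $\bigcirc$ appends the next state to the history. Let $\Pr_\rho(\psi)$ be the probability under $T$ of the continuations of $\rho$ that satisfy $\psi$.

\begin{definition}
Atomic propositions are read in the last state, and Boolean operators are standard. A history $\rho$ satisfies:
\begin{itemize}
\item $\forall\psi$ if all temporal continuations satisfy $\psi$, and $\PP^{\bowtie q}\psi$ if $\Pr_\rho(\psi)\bowtie q$;
\item $\LR^{\bowtie q}\phi$ if $\liminf_{H\to\infty}\frac1H\sum_{j<H}\Pr_\rho(\bigcirc^j\phi)\bowtie q$;
\item $\mathbb G_B\phi$, respectively $\mathbb I_B\phi$, if $\phi$ holds after every possible change of type $B.g$, respectively $B.i$;
\item $\mathbb C_B\phi$ if $\phi$ holds after some legal change of type $B.i$;
\item $\B_A^{\bowtie q}\psi$, $\CT_{A,B}^{\bowtie q}\psi$ or $\DT_{A,B}^{\bowtie q}\psi$ if $\B_AV(\rho)\bowtie q$, where $V(\rho')$ is respectively
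\[
\Pr\nolimits_{\rho'}(\psi),\qquad
\max_{s\ \mathrm{legal}}\Pr\nolimits_{\rho'\,(B.i)\,s}(\psi),\qquad
\min_{s\ \mathrm{possible}}\Pr\nolimits_{\rho'\,(B.i)\,s}(\psi).
\]
\end{itemize}
Empty maxima are $0$ and empty minima are $1$. We write $\cM\models\phi$ if $\phi$ holds at every state in the support of $\mu_0$.
\end{definition}

\begin{remark}\label{rem:pctl}
All results remain true if the operand of $\forall$, $\PP$, $\B$, $\CT$ or $\DT$ may also be an arbitrary PCTL$^*$ path formula, until included. Thus $\DT^{\ge q}_{A,B}\Diamond\,\mathit{done}$ is allowed. What we exclude is an until whose operands contain the other operators.
\end{remark}

\begin{example}
The formula
\[
\LR^{\ge0.9}\bigl(\DT^{\ge0.8}_{Alice,Bob}\bigcirc\mathit{share}\ \to\ \mathbb I_{Bob}\,\PP^{\ge0.7}\bigcirc\mathit{share}\bigr)
\]
says that Alice overtrusts Bob at most a tenth of the time. The formula
$\LR^{\ge0.9}\,\B^{\ge0.7}_{Bob}\,\DT^{\ge0.5}_{Alice,Bob}\,\LR^{\ge0.6}\mathit{share}$
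says that Bob usually believes that Alice trusts him to share often in the long run. \hfill$\Box$
\end{example}

\subsection{Model Checking with Tolerance}

A position in a formula is \emph{positive} if it lies inside an even number of negations and guards in total, and \emph{negative} otherwise. For a rational $\delta$, let $\phi^\delta$ be obtained by adding $\delta$ to the thresholds in positive positions and subtracting $\delta$ from the others. For $\delta>0$, the formula $\phi^\delta$ implies $\phi$, and $\phi$ implies $\phi^{-\delta}$.

\begin{definition}
The problem of \emph{model checking with tolerance} has as input $\cM$, $\phi$ and a rational $\delta>0$ in binary. An algorithm must accept if $\cM\models\phi^\delta$ and reject if $\cM\not\models\phi^{-\delta}$. On other inputs it must halt, with either answer.
\end{definition}

\subsection{Degrees of Belief and Trust}

We work with real-valued counterparts of formulas. Write $T^jf(\rho)$ for the expected value of $f$ after $\rho$ is extended by $j$ temporal steps.

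\begin{definition}
\emph{Terms} are the functions from histories to $[0,1]$ built by the following operations.
\begin{itemize}
\item \emph{Connectives:} $\rho\mapsto c(\last(\rho),f_1(\rho),\dots,f_j(\rho))$, where $c:S\times[0,1]^j\to[0,1]$ is $\kappa$-Lipschitz in its real arguments for the maximum norm. Its \emph{cost} is $j\kappa$. The case $j=0$ gives the terms of depth $0$.
\item \emph{Steps:} $\langle\theta,s\rangle f(\rho)$ is $f(\rho\,\theta\,s)$ if $\rho\,\theta\,s$ is a history, and $0$ otherwise.
\item \emph{Beliefs:} $\B_Af$.
\item \emph{Averages:} $\Avg_Hf=\frac1H\sum_{j<H}T^jf$ and $\Avg_\infty f=\lim_H\Avg_Hf$.
\end{itemize}
\end{definition}

Theorem~\ref{thm:horizon} shows that the limit exists. In algorithmic statements, connectives are given for each state by expressions over rational constants and $+,-,\times,\min,\max$.

Throughout, $d\ge1$ is an integer such that the term considered has depth at most $d$ and costs at most $2^d$, and $\eps\in(0,1)$ is an error bound. We write $\exp_i$ for a tower of $i$ exponentials topped by a fixed polynomial in $|\cM|+d+\log(1/\eps)$.

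\begin{proposition}\label{prop:terms}
From $\cM$, $\phi$ and $\delta>0$ one can compute in exponential time a term $f_\phi$, with $d$ polynomial in the input size, that equals $1$ wherever $\phi^\delta$ holds and $0$ wherever $\phi^{-\delta}$ fails.
\end{proposition}

The proof, in Appendix~\ref{app:terms}, replaces each threshold by a ramp of width $2\delta$.

\section{A Finite Representation of Trust}\label{sec:memory}

Consider a directed graph whose vertices are labelled with observations. For a word $y$, let $R(y)$ be the set of pairs $(a,b)$ such that some path from $a$ to $b$ has label sequence $y$. A finite automaton can maintain $R(y)$ while reading $y$.

\begin{theorem}\label{thm:memory}
Let $f$ be a term, $o$ any observation function on $S$, and $Y_i=o(X_i)$. There are an integer $D\le\exp_3$, a labelled graph with at most $\exp_2$ vertices, and a function $F$ such that, for all $t\ge2D$,
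\[
\E\,\Bigl|\,\E\bigl[f(X_{[0,t]})\bigm|Y_{[0,t]}\bigr]-F\bigl(Y_{[0,D]},\,R(Y_{[D,t-D]}),\,Y_{[t-D,t]}\bigr)\Bigr|\le\eps .
\]
All three can be computed from $\cM$, $f$, $o$ and $\eps$.
\end{theorem}

If $o$ is the identity, the conditional expectation is $f$ itself. The same is true if $o=\obs_A$ and $f$ is a degree of belief or trust held by $A$. This gives a finite approximate representation of the set of histories satisfying a guard, which is the object sought in~\cite{HKO} for pro-attitude synthesis.

\begin{corollary}\label{cor:dfa}
Given $\cM$, $\phi$, $\delta$ and $\eps$, one can construct a deterministic automaton with triply exponentially many bits of memory and the following property. At each time of the run, with probability at least $1-\eps$, it accepts if $\phi^\delta$ holds and rejects if $\phi^{-\delta}$ fails. If $\phi$ is a Boolean combination of belief and trust formulas of agent $A$, the automaton reads only $A$'s observations.
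\end{corollary}

\begin{example}
In Example~\ref{ex:cups}, let $\chi=\B_{Alice}^{\ge0.4}\mathit{cup}_1$. Then $\LR^{\ge0.6}\chi$ holds, even with both thresholds raised by $0.05$. Suppose that Alice remembers only her first $D$ and last $D$ observations. Once a single permutation has been forgotten, the product of all the permutations is uniform and independent of what she remembers. She then assigns probability $1/3$ to each cup, so the formula becomes false. Moreover, any guess at the true value of $\chi$ from these observations errs with probability at least $1/3$. Hence the relation $R$ cannot be dropped from Theorem~\ref{thm:memory}. \hfill$\Box$
\end{example}

The proof of Theorem~\ref{thm:memory} has two parts. Given a long stretch of the run, we sample $N$ stretches that a given agent cannot tell from it. We do so for every agent, and repeat from each sample, to depth $d$. Appendix~\ref{app:trees} shows that the first and last states of these samples determine $f$ approximately, with $N$ independent of the length of the stretch.

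Appendix~\ref{app:core} then studies the tuple of sampled states as time passes. It is not a Markov chain, because each sample is conditioned on future observations. However, it is nearly Markov across long blocks, and gluing two of its paths together loses at most a constant factor in probability. We deduce that two tuples reachable from a common earlier tuple along the same observations make nearly the same prediction about the distant future. So it is enough to remember which tuples are reachable.

\section{Model Checking Complexity}\label{sec:mc}

Applied to an observer who sees nothing, the same analysis controls long-run averages.

\begin{theorem}\label{thm:horizon}
For every term $f$, the limit $\Avg_\infty f$ exists at every history. There is $H^*\le\exp_3$ such that, for all $H\ge H^*$ and all $t$,
\[
\E\,\bigl|\Avg_Hf(X_{[0,t]})-\Avg_\infty f(X_{[0,t]})\bigr|\le\eps .
\]
\end{theorem}

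The theorem also describes single runs and whole hierarchies of beliefs. Following~\cite{MZ}, let $\omega_0(\rho)=\last(\rho)$, and let $\omega_{k+1}(\rho)$ consist of $\omega_k(\rho)$ and every agent's belief about $\omega_k$. Spaces of distributions carry the weak topology.

\begin{corollary}\label{cor:erg}
(a) For every $k$, the time averages of the laws of $\omega_k(X_{[0,t]})$ converge weakly. (b) For every term $f$, the empirical mean $\frac1t\sum_{i<t}f(X_{[0,i]})$ converges in $L^1$, and its limit is $\lim_t\Avg_\infty f(X_{[0,t]})$.
\end{corollary}

Our main algorithmic result is the following.

\begin{theorem}\label{thm:mc}
Model checking \SPRTL\ with tolerance is in 3-EXPSPACE.
\end{theorem}

The algorithm translates the formula into a term, replaces each $\Avg_\infty$ by $\Avg_{H^*}$, and evaluates the result by enumerating histories. The number of agents and the nesting depth are part of the input.

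\begin{corollary}\label{cor:generic}
There is a procedure that answers correctly whether $\cM\models\phi$ whenever it halts. For each system and each formula with its $j$ thresholds left variable, it halts on all rational threshold vectors outside a closed, nowhere dense subset of $\mathbb R^j$ of measure zero.
\end{corollary}

Neither restriction in Theorem~\ref{thm:mc} can be lifted. The following is a variant of the reductions in~\cite{MP,HKO}, starting from the gap problem for probabilistic automata.

\begin{theorem}\label{thm:undec}
Let $\chi=\B_A^{\ge1/2}\mathit{final}$. For systems with one agent and no cognitive transitions, no algorithm solves (a) exact model checking of $\LR^{>0}\chi$, or (b) model checking of $\PP^{\ge1/2}\Diamond\chi$ with tolerance $1/4$.
\end{theorem}

The proofs are in Appendices~\ref{app:main} and~\ref{app:undec}. Table~\ref{tab:results} summarises the results.

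\begin{table}
\caption{Model checking beliefs and trust over unbounded time}\label{tab:results}
\centering
\begin{tabular}{l@{\quad}l@{\quad}l}
\toprule
Temporal operator & Exact & With tolerance\\
\midrule
until & undecidable~\cite{MP,HKO} & undecidable\\
steady state & undecidable, but solved for & in 3-EXPSPACE\\
 & almost all thresholds & \\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}\label{rem:loop}
In our semantics, as in~\cite{HKO}, guarded changes occur only when a cognitive or trust operator invokes them. Commonly known finite-memory behaviour can be built into $T$. If agents instead acted on their perfect-recall beliefs at every temporal step, long-run averages could not be approximated; see Appendix~\ref{app:undec}.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have shown that nested beliefs and trust under perfect recall are approximately finite-state, uniformly in time. As a result, their long-run properties can be verified to any tolerance with elementary complexity, for arbitrary finite Markov chains and observation functions.

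The bounds are far from practical, and we do not claim that three exponentials are needed. Determining the exact complexity is a natural next step. Another is to treat common belief, which involves all levels of the hierarchy at once and is not covered by sample trees of bounded height.

\appendix

\section{From Formulas to Terms}\label{app:terms}

We prove Proposition~\ref{prop:terms}. Let $f_p$ be the indicator of $p$, let $f_{\neg\phi}=1-f_\phi$, and translate $\lor$ as $\max$.

For a path formula $\psi$ of $\bigcirc$-depth at most $j$ and a word $\eta\in S^j$, define $f_{\psi,\eta}$ by the same Boolean rules, together with $f_{\phi,\eta}=f_\phi$ and $f_{\bigcirc\psi,s\eta}=\langle\tm,s\rangle f_{\psi,\eta}$. Let $P_\psi$ be the average of the $f_{\psi,\eta}$, weighted by the probability of $\eta$ from the current state. Let $f_{\forall\psi}$ be their minimum over the $\eta$ of positive probability. Both are connectives of cost at most $n^j$. For the PCTL$^*$ path formulas of Remark~\ref{rem:pctl}, the probability of $\psi$ and the truth of $\forall\psi$ depend only on the current state. They are computable in exponential time~\cite{BK}, and we use them as terms of depth $0$.

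For a term $f$ and a cognitive type $\theta$, put
\[
\mathrm{Some}_\theta f=\max_{s\ \mathrm{legal}}\langle\theta,s\rangle f,\qquad
\mathrm{All}_\theta f=\min_{s\ \mathrm{legal}}\max\bigl(1-f_{\gamma_s},\langle\theta,s\rangle f\bigr).
\]
Translate $\mathbb G_B$, $\mathbb I_B$ and $\mathbb C_B$ as $\mathrm{All}_{B.g}$, $\mathrm{All}_{B.i}$ and $\mathrm{Some}_{B.i}$. Translate $\PP$, $\LR$, $\B_A$, $\CT_{A,B}$ and $\DT_{A,B}$ with threshold $q$ by applying the ramp $x\mapsto\min(1,\max(0,(x-q+\delta)/(2\delta)))$ to, respectively,
\[
P_\psi,\qquad\Avg_\infty f_\phi,\qquad\B_AP_\psi,\qquad\B_A\mathrm{Some}_{B.i}P_\psi,\qquad\B_A\mathrm{All}_{B.i}P_\psi .
\]

We claim that $\mathbf 1[\phi^\delta]\le f_\phi\le\mathbf 1[\phi^{-\delta}]$. Each operation is decreasing in negated arguments and guards, and increasing in its other arguments. So the claim passes through the operators without thresholds. By the same monotonicity, the argument of a ramp is at least the value that $\phi^\delta$ compares with $q+\delta$, and at most the value that $\phi^{-\delta}$ compares with $q-\delta$. The ramp is $1$ on $[q+\delta,\infty)$ and $0$ on $(-\infty,q-\delta]$, which completes the induction. The depth is linear in $|\phi|$, and the costs and the size are at most exponential. \qed

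\section{Sample Trees}\label{app:trees}

\paragraph{\bf Conventions}
Until Theorem~\ref{thm:horizon} is proved, we read $\Avg_\infty$ as the limit along a fixed non-principal ultrafilter. All costs are at most $2^d$. A term $f$ and a schedule $\sigma$ are \emph{admissible} if $\dep(f)$ plus the number of cognitive steps in $\sigma$ is at most $d$.

Let $p_0$ be the least positive entry of $\mu_0$, $T$ and the $T^A_\theta$. Let $w$ be defined like $w_A$, but with factor $1$ at each cognitive step. For a schedule $\sigma$ with $h\le d$ cognitive steps, we have $p_0^dw\le w_A\le w$. The total $w$-weight of the histories with schedule $\sigma$ is at most $n^h$, and that of the segments is at most $n^{h+1}$. Put $\|f\|_\sigma=\sum_\rho w(\rho)|f(\rho)|$, where $\rho$ ranges over the histories with schedule $\sigma$.

We use the following inequality twice. If $V>0$, $\hat r\in[0,1]$ and $\hat U=\hat r\hat V$, then
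\begin{equation}\label{eq:ratio}
V\,|U/V-\hat r|\le|U-\hat U|+|V-\hat V| .
\end{equation}

\paragraph{\bf The Reference Chain}
Let $\pi$ be the average of the stationary distributions of the recurrent classes of $T$. Its support is the set of recurrent states. Its least positive entry $\pi_0$ satisfies $1/\pi_0\le\exp_1$, by Cramer's rule. Let $P$ be the law of the stationary chain with marginal $\pi$. We write $P(x)$ and $P(y)$ for the probabilities of a word of states and of a word of observations.

\paragraph{\bf Trees and Tuples}
Let $\tau$ be the complete tree of height $k$ in which each inner node has $N$ children labelled $A$, for every agent $A$. For a node $\nu$ labelled $A$, put $o_\nu=\obs_A$. Let $M$ be the number of nodes, and let $m=n^M$.

The \emph{sample tree} $W=(X^\nu)_{\nu\in\tau}$ on a finite interval $J$ is generated from the root downwards. The path $X^\rt$ has law $P$. Each other path $X^\nu$ is drawn from $P$ conditioned on having the same $o_\nu$-observations on $J$ as its parent, independently of the earlier draws given that parent. By induction, \emph{every $X^\nu$ has law $P$}.

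Let $\lambda_J$ be the law of $W$. It depends on $J$ only up to translation, and we write $\lambda_t=\lambda_{[0,t]}$. A \emph{tuple} is a family $a=(a_\nu)$ of recurrent states such that $o_\nu(a_\nu)=o_\nu(a_{\mathrm{parent}(\nu)})$ for every $\nu\ne\rt$. The \emph{tuple graph} has an edge from $a$ to $b$ if $T(a_\nu,b_\nu)>0$ for all $\nu$. It has at most $m$ vertices. Write $W_i=(X_i^\nu)_\nu$. The support of $\lambda_J$ consists of all paths $\mathbf x=(x^\nu)$ of the tuple graph indexed by $J$, and for these
\begin{equation}\label{eq:density}
\lambda_J(\mathbf x)=P(x^\rt)\prod_{\nu\ne\rt}\frac{P(x^\nu)}{P(o_\nu(x^\nu))}.
\end{equation}

\paragraph{\bf Evaluating a Term on a Sample Tree}
Let $\tr(\alpha)$ be the $w$-weight of the histories with schedule $\alpha$ that end in a transient state. Put $C=2^d+3p_0^{-d}n^{d+1}/\pi_0$.

\begin{lemma}\label{lem:sample}
Let $f$ be a term and $k\ge\dep(f)$. There is a $[0,1]$-valued function $\hat f(u,a,b,z)$, defined for tuples $a,b$, histories $u$ ending in $a_\rt$ and segments $z$ starting in $b_\rt$, with the following property. If $(f,\alpha\beta)$ is admissible, then for every $t\ge0$,
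\begin{multline*}
\sum_{u,v,z}w(uvz)\,\E_{\lambda_t}\Bigl[\,\bigl|f(uvz)-\hat f(u,W_0,W_t,z)\bigr|\Bigm|X^\rt=v\Bigr]\\
\le C^{\dep(f)}\bigl(N^{-1/2}+\tr(\alpha)\bigr).
\end{multline*}
The sum is over the histories $uvz$ in which $u$ has schedule $\alpha$ and ends in a recurrent state, $v$ has schedule $\tm^t$, and $z$ has schedule $\beta$.
\end{lemma}

Note that $\hat f$ does not depend on $t$.

\begin{proof}
We call the left side the \emph{error} and use induction on $f$, for all $k$ and $\beta$ at once.

Apply a connective at $\last(z)$ to the functions $\hat f_i$. This gives error $0$ at depth $0$, and otherwise multiplies the bound by at most $2^d$. For $\langle\theta,s\rangle f$, use $\hat f(u,a,b,z\theta s)$, or $0$ if the step is not allowed. Appending the step multiplies $w$ by at least $p_0$, so the error is at most $1/p_0$ times that of $f$ with schedule $\beta\theta$. For $\Avg_Hf$, take the corresponding average of $\hat f$ over temporal extensions of $z$. The error is at most the average of the errors of $f$ with schedules $\beta\tm^j$. This bound passes to $H=\infty$, because the error is a finite sum.

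It remains to treat $\B_Af$. Let $y_-$, $y$ and $y_+$ be the $A$-observations of $u$, $v$ and $z$. For a path $v'$ of the reference chain and a function $e$ on histories, put
\[
Z_e(v')=\frac1{\pi(v'_0)}\sum_{u',z'}w_A(u')\,w_A(z')\,e(u'v'z'),
\]
where $u'\sim_Au$ ends in $v'_0$ and $z'\sim_Az$ starts in $v'_t$. Let $U$ and $V$ be the numerator and denominator of $\B_Af(uvz)$, each divided by $P(y)$. Since $w_A(v')=P(v')/\pi(v'_0)$,
\[
U=U_\tr+\E_P[Z_f\mid y],\qquad V=V_\tr+\E_P[Z_1\mid y],
\]
where $U_\tr\le V_\tr$ are the contributions of the $u'$ that end in a transient state.

Let $\tilde U$ and $\hat V$ be the averages of $Z_f(X^\nu)$ and $Z_1(X^\nu)$ over the $N$ children $\nu$ of the root that are labelled $A$. Obtain $\hat U$ from $\tilde U$ by replacing each value $f(u'X^\nu z')$ by $\hat f(u',\cdot,\cdot,z')$, evaluated on the first and last tuples of the subtree at $\nu$. Then $0\le\hat U\le\hat V$, and both are given by expressions in $(u,W_0,W_t,z)$ that do not involve $t$. Our estimate of $\B_Af$ is $\hat U/\hat V$, with $0/0=0$.

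Given $X^\rt=v$, these $N$ subtrees are independent sample trees with roots drawn from $P(\cdot\mid y)$. So the conditional expectation in the error depends only on $(y_-,y,y_+)$. The histories with these observations have $w$-weight at most $p_0^{-d}P(y)V$. By~\eqref{eq:ratio}, the error is at most
\[
p_0^{-d}\sum_{y_-,y,y_+}P(y)\,\E\bigl[\,|U-\hat U|+|V-\hat V|\bigm|y\bigr].
\]
We bound the sum in three parts.
\begin{itemize}
\item The transient contributions total at most $2n^d\tr(\alpha)$.
\item Let $w_A(y_-)$ and $w_A(y_+)$ be the total weights of the histories and segments with these observations. Both $Z_f$ and $Z_1$ lie in $[0,w_A(y_-)w_A(y_+)/\pi_0]$. The mean of $N$ independent copies deviates from its expectation, on average, by at most $N^{-1/2}$ times the length of this interval. The sampling errors therefore total at most $2n^{d+1}N^{-1/2}/\pi_0$.
\item Since $w_A\le w$, the sum of $P(y)\,\E[|\tilde U-\hat U|\mid y]$ is at most the error of $f$ for the tree of height $k-1$.
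\end{itemize}
The choice of $C$ gives the required bound. \qed
\end{proof}

\section{How Sample Trees Forget}\label{app:core}

In this appendix, $X$ is the stationary reference chain and $o$ is any observation function. We write $\|\cdot\|$ for the $\ell^1$ norm, $\mathrm{KL}$ for relative entropy and $\MI$ for mutual information, with natural logarithms. We use Pinsker's inequality in the form $\|\mu-\mu'\|^2\le2\,\mathrm{KL}(\mu\,\|\,\mu')$. For intervals $I\subseteq J$, let $I^{+L}$ be the set of points of $J$ within distance $L$ of $I$.

\subsection{One Observer}

\begin{lemma}\label{lem:info}
There is $C_0\le\exp_1$ such that, for $Y=o(X)$, all $I\subseteq J$ and all $L\ge1$,
\[
\MI(X_I;Y_J\mid Y_{I^{+L}})\le C_0L^{-1/4}.
\]
\end{lemma}

\begin{proof}
Use the chain rule, adding first the observations to the right of $I^{+L}$ and then those to its left. Let $i=\max I$. Both $X_I$ and $Y_{<i}$ are functions of $X_{\le i}$. So the first increment is at most $\MI(X_{\le i};Y_{>i+L}\mid Y_{[i,i+L]})$, and by the Markov property we may replace $X_{\le i}$ by $X_i$. Thus the increment is at most $E_L-E_\infty$, where $E_l$ is the conditional entropy of $X_0$ given $Y_{[0,l]}$ and $E_\infty$ is its decreasing limit. The second increment has the same bound for the time-reversed chain, whose entries also have polynomial bit size. It suffices to bound $E_L-E_\infty$.

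For a word $y$, let $\beta_y(s)$ be the probability that the next $|y|$ observations from $s$ are $y$. For a row vector $\gamma$, put $|\gamma|_j=\sum_{|y|=j}|\gamma\beta_y|$. This is nondecreasing in $j$ and at most $\|\gamma\|$. The span of the $\beta_y$ with $|y|\le j$ stops growing for good once it fails to grow. So the span of all the $\beta_y$ has a basis $\beta_{y_1},\dots,\beta_{y_e}$ with $|y_i|\le n$. Choose $e$ states on which this basis forms an invertible matrix. There is a vector $\gamma'$ supported on these states with $\gamma'\beta_y=\gamma\beta_y$ for all $y$. Cramer's rule gives $\|\gamma'\|\le C_1\max_i|\gamma\beta_{y_i}|$ with $C_1\le\exp_1$. Hence
\[
|\gamma|_j\le C_1|\gamma|_n\qquad\text{for all }j.
\]

Since $\sum_{l<L}(E_l-E_{l+n})\le n\ln n$, some $l<L$ has $E_l-E_{l+n}\le(n\ln n)/L$. Put
\[
\gamma=P(X_l\in\cdot\mid X_0,Y_{[0,l]})-P(X_l\in\cdot\mid Y_{[0,l]}).
\]
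Pinsker's inequality gives $\E|\gamma|_n\le\sqrt{2n\ln n/L}$. By Bayes' rule, $\E|\gamma|_j$ is the expected $\ell^1$ distance between the laws of $X_0$ given $Y_{[0,l]}$ and given $Y_{[0,l+j]}$. Distributions on $S$ at distance $x$ have entropies differing by at most $\sqrt{nx}$, because $|a\ln a-b\ln b|\le\sqrt{|a-b|}$ on $[0,1]$. By Jensen's inequality, letting $j\to\infty$,
\[
E_L-E_\infty\le E_l-E_\infty\le\Bigl(nC_1\sqrt{2n\ln n/L}\Bigr)^{1/2},
\]
as required. \qed
\end{proof}

\subsection{Locality and Gluing}

From now on $Y=o(X^\rt)$, and a tuple $a$ has the label $o(a_\rt)$. The relation $R(y)$ refers to the tuple graph with these labels.

\begin{lemma}\label{lem:local}
Suppose $MC_0L^{-1/4}\le\xi^2/8$, and put $K=(k+1)L$.
\begin{enumerate}
\item[(a)] If $I\subseteq J$ and $J'=I^{+K}$, then
\[
\E\bigl\|\lambda_J(W_I\in\cdot\mid Y_J)-\lambda_{J'}(W_I\in\cdot\mid Y_{J'})\bigr\|\le\xi .
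\]
In particular, the two unconditional laws of $W_I$ are within $\xi$.
\item[(b)] If $[i,i+2K]\subseteq J$, then $\MI(W_{<i};W_{>i+2K}\mid W_{[i,i+2K]})\le\xi^2/8$ under $\lambda_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Generate $Y$ first and then the root from $P(\cdot\mid Y)$, and set $o_\rt=o$. Every node is now drawn from a kernel $P(x\mid y)$, where $y$ is read from its parent, or is $Y$ for the root.

Give a node $\nu$ at depth $j$ the window $I_\nu=I^{+(k-j)L}$, and let $I'_\nu=I^{+(k-j+1)L}$. This is the window of its parent, or $I^{+K}$ for the root. By the Markov property, the kernel of $\nu$ factorises as
\[
P(x_{I_\nu}\mid y_J)\;P(x_{\mathrm{left}}\mid x_{\min I_\nu},y_{\mathrm{left}})\;P(x_{\mathrm{right}}\mid x_{\max I_\nu},y_{\mathrm{right}}),
\]
where left and right denote the two parts of $J\setminus I_\nu$. At every node, replace the first factor by $P(x_{I_\nu}\mid y_{I'_\nu})$. Interpret conditioning on a null event as giving $0$. This defines a measure $\tilde\lambda$ of mass at most $1$. As each $X^\nu$ has law $P$ under $\lambda_J$, Lemma~\ref{lem:info} yields
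\[
\mathrm{KL}(\lambda_J\,\|\,\tilde\lambda)=\sum_\nu\MI\bigl(X_{I_\nu};o_\nu(X_J)\bigm|o_\nu(X_{I'_\nu})\bigr)\le\xi^2/8 .
\]

Let $\Pi=(X^\nu_{I_\nu})_\nu$, and let $\Pi^-$ and $\Pi^+$ collect all the left and right parts. The product of the modified first factors is a probability kernel $Q(\Pi\mid Y_{I^{+K}})$. It is the same for the ambient intervals $J$ and $J'$. Summing out the left and right parts, leaves first, shows that the $(Y,\Pi)$-marginal of $\tilde\lambda$ is at most $P(Y)Q(\Pi\mid Y_{I^{+K}})$. By the log-sum and Pinsker inequalities, $\lambda_J(\Pi\in\cdot\mid Y_J)$ is within $\xi/2$ of $Q$ on average. The same holds for $J'$. Since $\Pi$ determines $W_I$, part (a) follows.

For (b), take $I=\{i+K\}$. We may take $o$ constant, since $\lambda_J$ does not depend on $o$. Then
\[
\tilde\lambda=Q(\Pi)\,Q^-(\Pi^-\mid\Pi)\,Q^+(\Pi^+\mid\Pi)
\]
for kernels $Q^\pm$ of mass at most $1$. The relative entropy from $\lambda_J$ to such a measure equals $\MI(\Pi^-;\Pi^+\mid\Pi)$ plus three nonnegative relative entropies. So this mutual information is at most $\xi^2/8$. All windows lie in $[i,i+2K]$. By the chain rule, moving the coordinates of $\Pi^\pm$ that lie in this block into the conditioning cannot increase the mutual information. This gives (b). \qed
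\end{proof}

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item[(a)] If $\mathbf u\mathbf x\mathbf v$ is a path of the tuple graph whose three parts have $\ell$, $j$ and $r$ steps, then
\[
\lambda_{\ell+j+r}(\mathbf u\mathbf x\mathbf v)\ge\pi_0^{3M}p_0^{jM}\lambda_\ell(\mathbf u)\lambda_r(\mathbf v).
\]
\item[(b)] If $t\ge\ell+r$, $\zeta\in(0,1)$ and $\Theta$ takes values in $[0,2]$, then
\[
\E_{\lambda_t}\Theta(W_{[0,\ell]},W_{[t-r,t]})\le\zeta^{-2M}\,\E_{\lambda_\ell\otimes\lambda_r}\Theta+4Mn\zeta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For state words overlapping in a state $s$, we have $P(xx')=P(x)P(x')/\pi(s)\ge P(x)P(x')$. Summing the equality shows that overlapping observation words satisfy $P(yy')\le P(y)P(y')/\pi_0$. By~\eqref{eq:density}, each of the two concatenations therefore loses at most a factor $\pi_0^M$. Also by~\eqref{eq:density}, $\lambda_j(\mathbf x)\ge(\pi_0p_0^j)^M$.

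(b) Let $I=[0,\ell]$ and $I'=[t-r,t]$. Here we regard the root as conditioned on a constant observation. Call a node with path $x$ and observations $y$ \emph{good} if $P(x_\ell\mid y_I)\ge\zeta$ and $P(x_{t-r}\mid y_{I'})\ge\zeta$. Each path has law $P$, so the probability that some node is not good is at most $2Mn\zeta$. For a good node, the Markov property gives
\begin{align*}
P(x_I,x_{I'}\mid y)&\le P(x_I\mid y_I,x_\ell)\,P(x_{I'}\mid y_{I'},x_{t-r})\\
&\le\zeta^{-2}P(x_I\mid y_I)\,P(x_{I'}\mid y_{I'}).
\end{align*}
Goodness and the last expression depend only on the restrictions to $I$ and $I'$. Multiply these bounds from the root downwards. A pair of restrictions $(\mathbf u,\mathbf v)$ in which all nodes are good then has probability at most $\zeta^{-2M}\lambda_\ell(\mathbf u)\lambda_r(\mathbf v)$. \qed
\end{proof}

\subsection{The Law of the First and Last Tuples}

Let $\Gamma_t(Y)$ be the law of $(W_0,W_t)$ given $Y$ under $\lambda_t$.

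\begin{lemma}\label{lem:core}
Suppose $M\le\exp_1$ and $1<1/\eps'\le\exp_1$. There are $D_0\le\exp_3$ and a computable function $g$, whose values are distributions on pairs of tuples, such that for all $t\ge2D_0$,
\[
\E\,\bigl\|\Gamma_t(Y)-g\bigl(Y_{[0,D_0]},R(Y_{[D_0,t-D_0]}),Y_{[t-D_0,t]}\bigr)\bigr\|\le\eps'.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\eps'/(8Mn)$ and $c=\pi_0^{3M}p_0^{m^2M}$. Choose $\xi$, the reciprocal of an integer, so small that $\Delta=7\sqrt{m\xi}/c$ satisfies
\begin{equation}\label{eq:param}
4\xi+2m^3\zeta^{-2M}\Delta\le\eps'/2 .
\end{equation}
Take $L$ and $K$ as in Lemma~\ref{lem:local}, and put $\ell=3K+m^2$. Since $m\le\exp_2$, all of $1/\xi$, $K$ and $\ell$ can be taken at most $\exp_3$.

\medskip\noindent\emph{Step 1: a local predictor.}
For $0\le s\le t$, let $h_{t,s}=\lambda_t(W_t\in\cdot\mid W_{\le t-s},Y)$. Put $r=s+3K$. For a path $\mathbf v$ of $r$ steps, let $G_s(\mathbf v)$ be the value at $\mathbf v$ of
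\[
\lambda_r\bigl(W_r\in\cdot\bigm|W_{[K,3K]},Y_{[3K,r]}\bigr).
\]
We claim that, for all $t\ge r$,
\begin{equation}\label{eq:pred}
\E_{\lambda_t}\bigl\|h_{t,s}-G_s(W_{[t-r,t]})\bigr\|\le3\xi .
\end{equation}
Each $Y_i$ is a function of $W_i$. So by Lemma~\ref{lem:local}(b), the chain rule and Pinsker's inequality, dropping all information before time $t-s-2K$ changes $h_{t,s}$ by at most $\xi/2$ on average. By Lemma~\ref{lem:local}(a), the laws of $W_{[t-s-2K,t]}$ under $\lambda_t$ and $\lambda_{[t-r,t]}$ are within $\xi$. Their conditional laws are therefore within $2\xi$ on average. This proves~\eqref{eq:pred}.

\medskip\noindent\emph{Step 2: a lag at which the predictor is stable.}
Let $e(s)=\E_{\lambda_{s+3K}}\|G_s\|_2^2\in[0,1]$. By~\eqref{eq:pred} and the comparison of laws just made, $\E_{\lambda_t}\|h_{t,s}\|_2^2$ is within $7\xi$ of $e(s)$ for every $t\ge s+3K$. By telescoping, some multiple $s$ of $\ell$ with $0\le s<\ell/\xi$ satisfies $e(s)-e(s+\ell)\le\xi$. Fix this $s$, and let $r=s+3K$ and $G=G_s$.

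For $t\ge\ell+r$, the vector $h_{t,s+\ell}$ is a conditional expectation of $h_{t,s}$. By orthogonality, $\E\|h_{t,s}-h_{t,s+\ell}\|_2^2\le15\xi$. The Cauchy--Schwarz inequality and~\eqref{eq:pred} give
\begin{equation}\label{eq:stable}
\E_{\lambda_t}\bigl\|G(W_{[t-r,t]})-h_{t,s+\ell}\bigr\|\le3\xi+\sqrt{15m\xi}\le c\Delta
\qquad\text{for all }t\ge\ell+r .
\end{equation}

\medskip\noindent\emph{Step 3: tuples with a common ancestor predict alike.}
Write $\ell(a)$ for $\lambda_\ell(W_\ell=a)$, and $\lambda(b,y)$ for $\lambda_r(W_0=b,Y=y)$. When the latter is positive, put
\[
\bar G(b,y)=\E_{\lambda_r}[G\mid W_0=b,Y=y].
\]
Call $(a,b,b')$ a \emph{fork} if there are paths $\mathbf x$ from $a$ to $b$ and $\mathbf x'$ from $a$ to $b'$ with the same label sequence. By taking a shortest path in the graph of equally labelled pairs, we may assume that they have $j<m^2$ steps.

Fix a fork and such paths, and let $t=\ell+j+r$. Consider the paths $\mathbf u\mathbf x\mathbf v$ and $\mathbf u\mathbf x'\mathbf v'$, where $\mathbf u$ has $\ell$ steps and $\mathbf v,\mathbf v'$ have $r$ steps. The vector $h_{t,s+\ell}$ depends only on the labels and on the tuples up to time $t-s-\ell=j+3K\le\ell$. So on both families of paths it is \emph{the same} function of $\mathbf u$ and of the label sequence $y$ of the last part. If $\ell(a)>0$, let $\bar h(y)$ be the average of this function over $\mathbf u\sim\lambda_\ell(\cdot\mid W_\ell=a)$.

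Restrict the expectation in~\eqref{eq:stable} to the paths $\mathbf u\mathbf x\mathbf v$. Lemma~\ref{lem:glue}(a) and convexity give
\[
\ell(a)\sum_{\mathbf v:\ \mathbf v_0=b}\lambda_r(\mathbf v)\,\bigl\|G(\mathbf v)-\bar h(Y(\mathbf v))\bigr\|\le\Delta .
\]
The same holds with $b'$ in place of $b$. A further use of convexity then gives
\[
\ell(a)\sum_y\lambda(b',y)\,\bigl\|\bar G(b',y)-\bar h(y)\bigr\|\le\Delta .
\]
For a path $\mathbf v$ with first tuple $b$ and labels $y$, define
\[
\mathrm{Err}(a,\mathbf v)=\sum_{b'}\bigl\|G(\mathbf v)-\bar G(b',y)\bigr\|,
\]
summing over the $b'$ such that $(a,b,b')$ is a fork and $\lambda(b',y)\ge\lambda(b,y)$. By the two preceding bounds and the triangle inequality, each fork contributes at most $2\Delta$ to the following sum. Hence
\begin{equation}\label{eq:fork}
\sum_{a,\mathbf v}\ell(a)\lambda_r(\mathbf v)\,\mathrm{Err}(a,\mathbf v)\le2m^3\Delta .
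\end{equation}

\medskip\noindent\emph{Step 4: the approximation.}
Put $D_0=\ell+r+K$, let $t\ge2D_0$ be arbitrary, and write $y=Y_{[t-r,t]}$. For a tuple $a$, let $b^*$ maximise $\lambda(b^*,y)$ subject to $(a,b^*)\in R(Y_{[\ell,t-r]})$, with ties broken in a fixed order. Put $\hat G(a,Y)=\bar G(b^*,y)$. Use a fixed distribution if no candidate has positive weight.

When $a=W_\ell$, the true tuple $W_{t-r}$ is a candidate of positive weight. So $(W_\ell,W_{t-r},b^*)$ is a fork, and
\[
\bigl\|G(W_{[t-r,t]})-\hat G(W_\ell,Y)\bigr\|\le\min\bigl(2,\mathrm{Err}(W_\ell,W_{[t-r,t]})\bigr).
\]
Combining~\eqref{eq:pred}, Lemma~\ref{lem:glue}(b) and~\eqref{eq:fork}, we obtain
\begin{equation}\label{eq:final}
\E_{\lambda_t}\bigl\|h_{t,s}-\hat G(W_\ell,Y)\bigr\|\le3\xi+2m^3\zeta^{-2M}\Delta+\eps'/2 .
\end{equation}

Now $\Gamma_t(Y)(a',\cdot)=\E[\mathbf 1\{W_0=a'\}\,h_{t,s}\mid Y]$. Replace $h_{t,s}$ by $\hat G(W_\ell,Y)$, at the cost given in~\eqref{eq:final}. Then apply Lemma~\ref{lem:local}(a) with $I=[0,\ell]$, at a further cost of $\xi$. The result is
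\[
g(a',\cdot)=\sum_a\lambda_{\ell+K}\bigl(W_0=a',W_\ell=a\bigm|Y_{[0,\ell+K]}\bigr)\,\hat G(a,Y).
\]
By~\eqref{eq:param}, the total error is at most $\eps'$.

This expression uses only $Y_{[0,\ell+K]}$, $R(Y_{[\ell,t-r]})$ and $Y_{[t-r,t]}$, and does not otherwise involve $t$. Relations compose along overlapping words, so these data are determined by the three arguments in the statement. Finally, $s$ and $g$ are defined by finitely many rational operations and comparisons. \qed
\end{proof}

\section{Proofs of the Main Results}\label{app:main}

\paragraph{\bf Common Parameters}
Put $\eps'=\eps\pi_0/(12n^d)$. From every state, a recurrent state is reached within $n$ temporal steps with probability at least $p_0^n$. So if $\sigma$ has at most $d$ cognitive steps,
\[
\tr(\sigma\tm^{t_0})\le n^d(1-p_0^n)^{\lfloor t_0/n\rfloor}.
\]
Choose $N,t_0\le\exp_1$ such that $C^d(N^{-1/2}+\tr(\sigma\tm^{t_0}))\le\eps'$ for all such $\sigma$. Take $k=d$, so that $M\le\exp_1$.

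We apply Lemma~\ref{lem:sample} with $\alpha=\sigma\tm^{t_0}$ and $\beta$ empty, and omit the argument $z$. For a history $u$ ending in a recurrent state, a distribution $\Gamma$ on pairs of tuples, and $e\in\{\hat f,1\}$, put
\[
\Phi_e(u,\Gamma)=\frac1{\pi(\last(u))}\sum_{a,b:\ a_\rt=\last(u)}\Gamma(a,b)\,e(u,a,b).
\]
Set $\Phi_e(u,\Gamma)=0$ if $u$ ends in a transient state. Then $0\le\Phi_{\hat f}\le\Phi_1$, and both are $(1/\pi_0)$-Lipschitz in $\Gamma$.

\subsection{Finite Memory}

\paragraph{\bf Proof of Theorem~\ref{thm:memory}}
Take $\sigma$ empty. Split the run as $uv$, with $t_0$ and $t\ge2D_0$ steps. For observation words $y_-$ and $y$, let $V(y_-,y)$ be the probability that $o(u)=y_-$ and $o(v)=y$. Let $U(y_-,y)$ be the expectation of $f$ times the indicator of that event. We must approximate $U/V$. Consider
\[
P(y)\sum_{u:\ o(u)=y_-}w(u)\,\Phi_e\bigl(u,\Gamma_t(y)\bigr),
\]
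read as $0$ when $P(y)=0$. For $e=1$, this is within $\eps'$ of $V$ in the $\ell^1$ norm over $(y_-,y)$, since only the transient $u$ are missing. For $e=\hat f$, it is within $2\eps'$ of $U$, by Lemma~\ref{lem:sample}. Replacing $\Gamma_t(y)$ by the value $g$ from Lemma~\ref{lem:core} changes each expression by at most $\eps'/\pi_0$ in this norm.

Define $F$ as the ratio of $\sum_uw(u)\Phi_{\hat f}(u,g)$ to $\sum_uw(u)\Phi_1(u,g)$, both over $o(u)=y_-$, with $0/0=0$. The factor $P(y)$ has cancelled, so $F$ depends only on $y_-$ and the arguments of $g$. These are determined by the data in the theorem, with $D=t_0+D_0$. By~\eqref{eq:ratio}, the expected error is at most $3\eps'+2\eps'/\pi_0\le\eps$.

If $f$ does not contain $\Avg_\infty$, then $\hat f$ and $F$ are computable. In general, we first replace $f$ by its truncation~\eqref{eq:trunc} below, and divide the error budget between the two steps. \qed

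\paragraph{\bf Proof of Corollary~\ref{cor:dfa}}
Apply the theorem to $f_\phi$ with error $\eps/4$. Take $o$ to be the identity, or $o=\obs_A$ in the special case, where $f_\phi$ is constant on $\sim_A$-classes. The automaton stores the two windows and the relation, and accepts if $F>1/2$. Before time $2D$ it stores its whole input and uses the truncated term, which has the same error bound. A wrong answer requires an error of at least $1/2$, so Markov's inequality applies. \qed

\subsection{Long-Run Averages}

\paragraph{\bf Proof of Theorem~\ref{thm:horizon}}
We prove that, for all admissible $(f,\sigma)$,
\begin{equation}\label{eq:cauchy}
\|\Avg_Hf-\Avg_{H'}f\|_\sigma\le\eps\qquad\text{for all finite }H,H'\ge H^*.
\end{equation}
Every history has positive weight and is admissible for some $d$, so this gives pointwise convergence. The stated estimate is then the case $\sigma=\tm^t$.

Take $o$ constant, so that $\Gamma_t$ and its approximation $g_t$ are deterministic. For a history $\rho$ with schedule $\sigma$, put
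\[
\Psi(\Gamma)(\rho)=\sum_u\frac{w(u)}{w(\rho)}\,\Phi_{\hat f}(u,\Gamma),
\]
where $u$ extends $\rho$ by $t_0$ temporal steps. Lemma~\ref{lem:sample} and the bound on the transient weight give $\|T^{t_0+t}f-\Psi(\Gamma_t)\|_\sigma\le2\eps'$. So for $t\ge2D_0$,
\[
\bigl\|T^{t_0+t}f-\min(1,\Psi(g_t))\bigr\|_\sigma\le2\eps'+n^d\eps'/\pi_0\le\eps/4 .
\]
The value $g_t$ depends only on the $(t-2D_0)$-th power of the edge relation of the tuple graph, and there are at most $2^{m^2}$ relations. Put $t_1=t_0+2D_0+2^{m^2}\le\exp_3$. The sequence $(T^jf)_j$ is thus termwise within $\eps/4$ of a sequence of $[0,1]$-valued functions that is periodic from index $t_1$, with period at most $t_1$. The average of the first $H$ members of such a sequence is pointwise within $2t_1/H$ of its limit. Hence $H^*=\lceil8n^dt_1/\eps\rceil$ satisfies~\eqref{eq:cauchy}. \qed

\paragraph{\bf Proof of Corollary~\ref{cor:erg}}
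(a) The map $\omega_k$ takes values in a compact metrisable space. By induction on $k$, every continuous $[0,1]$-valued function of $\omega_k$ is a uniform limit of terms. Indeed, by the Stone--Weierstrass theorem, continuous functions of $\omega_{k+1}$ are approximated by polynomials in functions $e(\omega_k)$ and $\B_Ae(\omega_k)$ with $e$ continuous, and a polynomial clipped to $[0,1]$ is a connective. Theorem~\ref{thm:horizon} now shows that the time averages of the expectation of every continuous function converge.

(b) The process $Z_t=\Avg_\infty f(X_{[0,t]})$ is a bounded martingale, so it converges in $L^1$. For fixed $j\ge1$, the variables $f(X_{[0,i+j]})-T^jf(X_{[0,i]})$ are bounded and are orthogonal when their indices differ by at least $j$. Their means over $i<t$ therefore tend to $0$ in $L^2$. So the difference between the empirical means of $f$ and of $\Avg_{H^*}f$ tends to $0$. The latter mean is within $\eps$ of $\frac1t\sum_{i<t}Z_i$ in $L^1$, and $\eps$ is arbitrary. \qed

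\subsection{The Model Checking Algorithm}

\paragraph{\bf Truncation}
Let $f^*$ be obtained from $f$ by replacing each $\Avg_\infty$ with $\Avg_{H^*}$. For admissible $(f,\sigma)$,
\begin{equation}\label{eq:trunc}
\|f-f^*\|_\sigma\le\dep(f)\,C^{\dep(f)}\eps .
\end{equation}
This follows by induction, taking the supremum over admissible schedules. A connective multiplies the error by at most $2^d$, a step by at most $1/p_0$, and a finite average by at most $1$. The operator $\B_A$ contracts the $w_A$-weighted norm, so it multiplies the error by at most $p_0^{-d}$. Each replacement adds at most $\eps$, by~\eqref{eq:cauchy}. Since $dC^d\le\exp_1$, rescaling $\eps$ by this factor keeps $H^*\le\exp_3$.

\paragraph{\bf Proof of Theorem~\ref{thm:mc}}
Compute $f=f_\phi$ and take $\eps=p_0/(8dC^d)$. By~\eqref{eq:trunc} with the empty schedule, $|f-f^*|\le1/8$ at each initial state. The algorithm evaluates $f^*$ at these states to within $1/8$, and accepts if all the values exceed $1/2$. It is correct by Proposition~\ref{prop:terms}.

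The evaluation is a recursion of depth at most $d$ on histories with at most $dH^*$ steps. A belief or an average is computed by enumerating the relevant histories one at a time and keeping running sums. The weights have a common denominator whose bit size is polynomial in $|\cM|$ and $dH^*$. Rounding each returned value to $b$ bits gives a total error of at most $(d+1)2^{d^2-b}$, so polynomially many bits suffice. The space used is polynomial in $H^*$, $|\cM|$ and the size of $f$. As $d$ and $\log(1/\eps)$ are polynomial in the input size, this is triply exponential. \qed

\paragraph{\bf Proof of Corollary~\ref{cor:generic}}
For $\delta=1,\frac12,\frac14,\dots$, run the algorithm with tolerance $\delta$ on $\phi^\delta$ and on $\phi^{-\delta}$. Acceptance of the first proves $\cM\models\phi$, and rejection of the second proves $\cM\not\models\phi$. Stop when either occurs.

Let $\mathcal U\subseteq\mathbb R^j$ be the set of threshold vectors for which the formula holds. The procedure halts at every rational point outside the boundary of $\mathcal U$. After changing the signs of the thresholds in negative positions, $\mathcal U$ is downward closed. If $q$ lies in its closure and $x>0$, then $q-x(1,\dots,1)$ lies in its interior. So the boundary meets each line in direction $(1,\dots,1)$ at most once. It is closed, has measure zero by Fubini's theorem, and is therefore nowhere dense. \qed

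\section{Undecidability}\label{app:undec}

We use the following result~\cite{CL,MHC}. No algorithm distinguishes the probabilistic automata that accept some word with probability greater than $7/8$ from those that accept every word with probability at most $1/8$.

Given an automaton with states $Q$, initial state $q_0$ and alphabet $\Sigma$, construct a system on $(\Sigma\cup\{\#\})\times Q$ that starts in $(\#,q_0)$. Each step draws a letter uniformly from $\Sigma\cup\{\#\}$ and records it. The letter $\#$ resets the automaton to $q_0$, and any other letter is read by the automaton. Agent $A$ observes the letter, and $\mathit{final}$ labels the accepting states. The letters are drawn independently of the automaton's state. So $A$'s belief in $\mathit{final}$ is the acceptance probability of the word read since the last $\#$.

Suppose some word $x$ is accepted with probability greater than $7/8$. At each time $t>|x|$, the observations end in $\#x$ with probability $(|\Sigma|+1)^{-|x|-1}$, and this almost surely happens at some time. Hence $\LR^{>0}\chi$ and $\PP^{\ge3/4}\Diamond\B_A^{\ge3/4}\mathit{final}$ both hold. In the other case, $\B_A^{\ge1/4}\mathit{final}$ never holds, so $\LR^{>0}\chi$ and $\PP^{\ge1/4}\Diamond\B_A^{\ge1/4}\mathit{final}$ both fail. This proves Theorem~\ref{thm:undec}.

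For Remark~\ref{rem:loop}, let $A$ move the system to an absorbing state the first time $\chi$ holds. The long-run probability of that state is $1$ in the first case and $0$ in the second. \qed

\end{document}
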